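\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
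\newcommand{\red}{\mathrm{red}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\Aut}{\underline{\operatorname{Aut}}}

\begin{document}

\title{Stable points and projective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iwanari's theorem that the GIT-like p-stable points of an Artin stack over a perfect field form an open substack with a coarse moduli space, over which the substack is \'etale locally a quotient by a linearly reductive group. The main step lifts a representation of a stabilizer to a vector bundle by choosing a minimal subsheaf of a flat sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the existence of coarse moduli spaces for stacks whose stabilizers may have positive dimension. When the inertia is finite, a coarse moduli space exists by the theorem of Keel and Mori (\cite{KM}). If moreover the stabilizers are linearly reductive, Abramovich, Olsson and Vistoli showed that the stack is a quotient by a linearly reductive group, \'etale locally on that space (\cite{AOV}). In \cite{Iw}, Iwanari introduced a pointwise condition, GIT-like p-stability (Definition~\ref{stable}), under which both conclusions survive without finiteness of the stabilizers. Our purpose is to give a simpler proof of his main result, in the detailed form of \cite[Theorem A, Theorem 5.12, Corollary 5.13]{Iw}:

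\begin{TheoremA}
Let $k$ be a perfect field and $\XX$ an algebraic stack locally of finite type over $k$. There is an open substack $\XX^{\gs}$ whose finite type points are exactly the GIT-like p-stable points, and there is a morphism
\[
\pi:\XX^{\gs}\longrightarrow X
\]
to an algebraic space locally of finite type over $k$, with the following properties.
\begin{enumerate}
\item[(i)] $\pi$ is a coarse moduli map, and remains one after every flat base change $X'\to X$.
\item[(ii)] $\pi$ is a universal homeomorphism of finite type, and $\OO_X\cong\pi_*\OO_{\XX^{\gs}}$.
\item[(iii)] Every point of $X$ has an affine \'etale neighborhood $T$, defined over a finite extension $k'$ of $k$, such that $\XX^{\gs}\times_XT\cong[W/G]$. Here $W$ is finite over $T$, and $G$ is a linearly reductive group scheme over $k'$ acting on $W$ over $T$.
\end{enumerate}
\end{TheoremA}

The difficulty lies in finding the presentation $[W/G]$. Iwanari obtains it for the reduced stack from the structure theorem of \cite{AOV}, the rigidity and Hom schemes of reductive group schemes, Nagata's classification, and repeated use of Artin approximation. He then deforms it to $\XX$ by means of the cotangent complex. Today one may start instead from the much more general local structure theorem of Alper, Hall and Rydh (\cite{AHR1}, \cite{AHR2}). This moves the work into the proof of that theorem, which combines deformation theory, coherent completeness, Tannaka duality and equivariant Artin algebraization. On both routes one constructs a formal object, proves it effective, and approximates it.

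We replace these three stages by one observation over a henselian ring (Proposition~\ref{lift}). Let $\EE$ be a flat quasi-coherent sheaf and $V$ a finite dimensional subrepresentation of its fiber at the closed point. {\it A coherent subsheaf of $\EE$ that is minimal among those mapping onto $V$ is a vector bundle with fiber $V$.} A minimal subsheaf exists because the subsheaves of a coherent sheaf are the submodules over a ring in which idempotents lift. Applying this three times, we obtain the exactness of global sections, a morphism to $B\GL_n$, and a reduction of the structure group to $G$. The argument is the same in every characteristic, and it treats nonreduced stacks and nonsmooth stabilizers directly. It uses none of the results listed in the previous paragraph.

Like \cite{Iw}, we use the Keel--Mori theorem and rigidification. Beyond the foundations of the theory of stacks, the other inputs are Serre's criterion and two classical facts about modules, all stated in section 1.

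The plan is as follows. Section 1 fixes notation. In section 2 we obtain a coarse moduli space for the reduced stack. Section 3 contains the lifting argument, and in section 4 we deduce Theorem A. The Appendix records what we need on limits and rigidification.

\vspace{2mm}

{\it Earlier ideas}.
Rigidifying the reduced stack, and then thickening its coarse space along the \'etale site, is Iwanari's plan. Sections 2 and 4 are shortened versions of his arguments, proved here in full. The aim of constructing a morphism to $BG$ comes from \cite{AOV} and \cite{Iw}. Lifting representations through idempotents and projective covers is classical for finite groups (\cite[Part III]{Se}), and it is standard to view comodules over a projective coalgebra as modules. Slicing a presentation is a step of \cite{KM}, the invariant complement in Proposition~\ref{retract} is Luna's device (\cite{Lu}), and the use of the direct image of a flat cover to detect automorphisms appears in \cite{EHKV}. For stacks already known to have a good moduli space, lifting results over henselian pairs are proved in \cite{AHR2} by the methods mentioned above.

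\section{Preliminaries}

We follow \cite{LM}, so diagonals are quasi-compact and separated. Throughout, $k$ is a perfect field and $\XX$ is an algebraic stack locally of finite type over $k$. We write $\XX_0$ for $\XX_{\red}$ and $I\XX$ for the inertia stack. A {\it finite type point} is a point represented over a finite extension of $k$; closed points are examples. A {\it coarse moduli map} is a morphism to an algebraic space which is initial among such morphisms and bijective on isomorphism classes of geometric points. An affine group scheme of finite type over a field is {\it linearly reductive} if its representations are semisimple, or equivalently if taking invariants is exact. This does not depend on extensions of the field.

An {\it effective versal deformation} for a finite type point $p$ is a morphism $\xi:\Spec A\to\XX$ of the following kind. The ring $A$ is complete, noetherian and local, its residue field $K$ is finite over $k$, the restriction $\xi_K$ represents $p$, and $\xi$ has the infinitesimal lifting property for surjections of artin local rings with residue field $K$. We call a normal subgroup $F$ of a group space $I$ {\it admissible} if $F$ is smooth and affine over the base with geometrically connected fibers, and $I/F$ is finite over the base. Such an $F$ is closed in $I$.

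\begin{Definition}[{\cite[Definition 5.1]{Iw}}]\label{stable}
A finite type point $p$ is {\it GIT-like p-stable} if:
\begin{enumerate}
\item[(a)] its stabilizer is linearly reductive;
\item[(b)] for some effective versal deformation $\xi:\Spec A\to\XX$ for $p$, the group $\Aut(\xi_S)$ over $S=\Spec A_{\red}$ has an admissible subgroup $F$ satisfying (C): for any two morphisms $a,b$ from an affine scheme to $S$, every isomorphism $a^*\xi\cong b^*\xi$ carries $a^*F$ onto $b^*F$.
\end{enumerate}
\end{Definition}

\begin{Remark}
In \cite{Iw} the definition is stated for closed points. We allow all finite type points so that it is compatible with passing to open substacks. Nothing is lost: by (ii), each open substack of $\XX^{\gs}$ is the preimage of an open subspace of $X$, and so inherits (i)--(iii).
\end{Remark}

A {\it thickening} is a closed immersion whose ideal is nilpotent, locally on the target. Representable \'etale morphisms, and morphisms between them, lift uniquely along a thickening. A thickening of an affine scheme is an affine scheme (\cite[IV, 18.1.2]{EGA}, \cite[More on Morphisms of Spaces, Thickenings]{SP}).

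The {\it Keel--Mori theorem} (\cite{KM}, \cite{Ry1}) will be used in the following form. A stack $\YY$ locally of finite type over $k$ with finite inertia has a coarse moduli space locally of finite type over $k$. The coarse moduli map is a proper universal homeomorphism with finite diagonal, and its formation commutes with flat base change.

{\it Serre's criterion} (\cite[Tag 07V6]{SP}) says that a quasi-compact and quasi-separated algebraic space is affine if $H^1$ vanishes on quasi-coherent sheaves. Since $H^1=\operatorname{Ext}^1(\OO,-)$, it is enough that $\Gamma$ be exact on these sheaves.

Finally, we need some algebra.
\begin{enumerate}
\item[(A1)] A smooth algebra with geometrically integral fibers is projective as a module (\cite[I, 3.3.1]{RG}). A projective module over a local ring is free (\cite[Theorem 2.5]{Ma}).
\item[(A2)] Let $\Lambda$ be a possibly noncommutative ring which, modulo a nilpotent ideal, is a finite algebra over a henselian local ring. Then every finitely generated $\Lambda$-module $V$ has a {\it projective cover}: a surjection $\Pi\to V$ from a projective module, no proper submodule of which maps onto $V$. Indeed, $\Lambda/\operatorname{rad}\Lambda$ is semisimple and its idempotents lift to $\Lambda$. That is, $\Lambda$ is semiperfect, and \cite[(24.12)]{La} applies.
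\end{enumerate}
We also use two elementary remarks on a noetherian local ring $(A,\mm)$.
\begin{enumerate}
\item[(A3)] If $A$ is henselian, and $y$ is an isolated point of the closed fiber of an affine $A$-scheme of finite type, then the connected component of $y$ is local and finite over $A$ (\cite[IV, 18.5.11]{EGA}).
\item[(A4)] If an $A$-algebra $C$ is free as a module, then an open and closed subscheme of $\Spec C$ containing the closed fiber is all of $\Spec C$. Indeed, an idempotent in $\mm C$ lies in $\bigcap_n\mm^nC=0$.
\end{enumerate}

\section{Coarse moduli space (reduced case)}

This section uses only condition (b).

\begin{Lemma}\label{spread}
There is an open substack $\UU\subset\XX$ whose finite type points are exactly those satisfying \textup{(b)}, and $I\UU_{\red}$ has an admissible subgroup $\FF$.
\end{Lemma}

\begin{proof}
Let $p,\xi,S,F$ be as in (b), and let $K$ be the residue field of $A$. By \cite[(6.3)]{LM}, $\xi_K$ lifts to a $K$-point $d$ of an affine scheme $D$ smooth over $\XX$. Replacing $D$ by $D\otimes_kK$, we may assume that $d$ has residue field $K$. Let $A'$ be the complete local ring of $\Spec A\times_{\XX}D$ at the resulting $K$-point. It is a power series ring over $A$ because $D\to\XX$ is smooth, and over $\hat{\OO}_{D,d}$ because $\xi$ is versal. The completion of the excellent reduced ring $\OO_{D_{\red},d}$ is reduced. Hence $S'=\Spec A'_{\red}$ is faithfully flat over both $S$ and $\Spec\OO_{D_{\red},d}$. In particular $S\to\XX_0$ is flat.

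Let $\FF$ be the scheme-theoretic image of the quasi-compact morphism $F\to I\XX_0$. Its formation commutes with flat base change. Thus $\FF_S$ is the image of the group $\pr_1^*F$ over $S\times_{\XX_0}S$ under the second projection to $\Aut(\xi_S)$. By (C) we have $\pr_1^*F=\pr_2^*F$, and so $\FF_S=F$. Therefore $\FF$ is an admissible subgroup over $S'$. By descent it is one over $\OO_{D_{\red},d}$, and by a limit argument (see Appendix) over a neighborhood of $d$ in $D_{\red}$. So it is admissible over an open neighborhood of $p$ in $\XX_0$.

An admissible subgroup of the inertia of a reduced stack is unique: it is reduced and closed, and its support is the union of the identity components of the stabilizers. Hence these local subgroups glue over the union $\UU$ of the neighborhoods just found. Every finite type point of $\UU$ satisfies (b), as we see by pulling $\FF$ back to a reduced complete local ring of a smooth presentation.
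\end{proof}

To prove Theorem A we may replace $\XX$ by $\UU$, and {\it we do so from now on}. Let $\XX_0\to\YY$ be the rigidification along $\FF$ (see Appendix). The inertia of $\YY$ is finite, so the Keel--Mori theorem gives
\[
\pi_0:\XX_0\longrightarrow\YY\longrightarrow X_0 .
\]
The first arrow is a gerbe. Hence $\pi_0$ is a universal homeomorphism of finite type, and is a coarse moduli map after every flat base change. In particular $\pi_{0*}\OO_{\XX_0}=\OO_{X_0}$.

For a scheme $T_0$ \'etale over $X_0$, we denote by $\XX_T\to\XX$ the unique \'etale lift of $\XX_0\times_{X_0}T_0\to\XX_0$. It is functorial in $T_0$.

\section{Lifting of representations}

Fix a GIT-like p-stable point. A finite extension of $k$ is an \'etale base change, so in this section we assume that the point is given by $x\in\XX(k)$. Let $G$ be its stabilizer.

Let $\Spec B=\varprojlim T_0$ be the henselization of $X_0$ at $\pi_0(x)$, where $T_0$ runs over the affine \'etale neighborhoods with residue field $k$. Put
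\[
\HH=\varprojlim\XX_T,\qquad \HH_0=\XX_0\times_{X_0}\Spec B .
\]
The transition maps are affine, since they are so over $\XX_0$. The stack $\HH_0$ is of finite type over $B$, and is cut out in $\HH$ by a nilpotent ideal $\NN$ of finite type. Thus $\HH$ is a noetherian algebraic stack homeomorphic to $\Spec B$. By generic flatness, $x$ is an fppf cover of the reduced closed fiber of $\HH_0$, which is therefore $BG$. We write $i:BG\to\HH$ for the closed immersion, and regard $i^*\EE$ as a representation of $G$ when $\EE$ is quasi-coherent. For a scheme over $\HH$, the subscript $0$ means restriction to $\HH_0$.

\begin{Lemma}\label{slice}
There are a henselian noetherian local ring $(A,\mm)$ and an affine fppf cover $q:U=\Spec A\to\HH$ such that:
\begin{enumerate}
\item[(i)] $q^{-1}(BG)=\Spec A/\mm=\Spec k$, mapping to $BG$ by $x$;
\item[(ii)] $U_0$ is finite over $B$;
\item[(iii)] if $P=U\times_{\HH}U=\Spec C$, then $C$ is a free $A$-module through either projection.
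\end{enumerate}
\end{Lemma}

\begin{proof}
Lift $x$ to a $k$-point $d$ of an affine scheme $D$ smooth over $\HH$ (\cite[(6.3)]{LM}). The fiber $D_x=D\times_{\HH,x}\Spec k$ is smooth over $k$ and is a $G$-torsor over $D\times_{\HH}BG$, so the latter scheme is regular. After shrinking $D$, lift a regular system of parameters of $D\times_{\HH}BG$ at $d$ to functions on $D$, and let $D'$ be their zero scheme. These functions form a regular sequence on $D_x$ at the points over $d$. Hence $D'\to\HH$ is flat near $d$ (\cite[IV, 11.3.8]{EGA}). Shrinking again, we may assume that $D'\to\HH$ is flat and that $D'\times_{\HH}BG=\{d\}=\Spec k$.

Let $U$ be the connected component of $d$ in $D'$. By (A3), $U_0$ is local and finite over $B$, so $U$ is henselian local. The image of $q:U\to\HH$ is open and contains the closed point, so $q$ is surjective. This gives (i) and (ii).

Put $\YY_B=\YY\times_{X_0}\Spec B$ and factor a projection as
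\[
P_0\longrightarrow U_0\times_{\YY_B}U_0\longrightarrow U_0 .
\]
The second arrow is flat. It is also finite, because $U_0$ is finite over $B$ and $\YY_B$ has finite diagonal over $B$. The first arrow is a torsor under a pullback of $\FF$, so it is smooth and affine with geometrically integral fibers. Hence $P_0$ is affine, and $\OO(P_0)$ is free over $\OO(U_0)$ by (A1). It follows that the thickening $P$ is affine, and so is the morphism $q$. Finally, $C$ is flat over $A$ and free modulo a nilpotent ideal, hence free.
\end{proof}

The next statement is the main point of the paper.

\begin{Proposition}\label{lift}
Let $\EE$ be a quasi-coherent sheaf on $\HH$ and $V\subset i^*\EE$ a finite dimensional subrepresentation. There is a coherent subsheaf $\VV\subset\EE$ such that $i^*\VV\to i^*\EE$ is an isomorphism onto $V$. If $\EE$ is flat, then $\VV$ is a vector bundle.
\end{Proposition}

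\begin{proof}
The preimage of $i_*V$ under $\EE\to i_*i^*\EE$ is the union of its coherent subsheaves (\cite[(15.4)]{LM}). Choose one of them, $\MM$, that maps onto $i_*V$. Let $M$ be the finite $A$-module $\Gamma(U,q^*\MM)$.

(Step 1) {\it Among the coherent subsheaves of $\MM$ mapping onto $i_*V$ there is a minimal one.}
Choose an $A$-basis $(e_\alpha)$ of $C$, and write the descent datum of $\MM$ as a coaction
\[
\delta:M\longrightarrow M\otimes_AC,\qquad \delta(m)=\sum_\alpha\delta_\alpha(m)\otimes e_\alpha .
\]
Let $\Lambda\subset\End_k(M)$ be the subring generated by the action of $A$ and the operators $\delta_\alpha$. An $A$-submodule $M'$ descends to $\HH$ if and only if $\delta(M')\subset M'\otimes_AC$, that is, $\delta_\alpha(M')\subset M'$ for all $\alpha$. So the coherent subsheaves of $\MM$ are the $\Lambda$-submodules of $M$. In particular $V$ is a quotient $\Lambda$-module of $M$.

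The finite filtration $\NN^j\MM$ gives a filtration of $M$ by $\Lambda$-submodules. Its graded pieces come from sheaves on $\HH_0$. The ring $B$ acts on them by sheaf endomorphisms, which commute with the $\delta_\alpha$. We obtain a homomorphism
\[
\Lambda\longrightarrow\End_B(\gr M)
\]
with nilpotent kernel. Its image is a $B$-subalgebra, because $B$ acts through the quotient $\OO(U_0)$ of $A$. The image is finite over the noetherian ring $B$, because $\gr M$ is so by Lemma~\ref{slice} (ii). By (A2), $V$ has a projective cover $\Pi\to V$. Lift it to $\Pi\to M$. No proper submodule of the image of $\Pi$ maps onto $V$, so this image defines a minimal subsheaf $\VV$.

(Step 2) Since $G$ is linearly reductive, the surjection $i^*\VV\to V$ has an equivariant section, with image $V'$ say. The preimage of $i_*V'$ in $\VV$ maps onto $i_*V$, so it equals $\VV$ by minimality. Hence $i^*\VV=V'\cong V$.

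Lift a basis of $V$ to $\Gamma(U,q^*\VV)$. The lifts generate this module by Nakayama's lemma. If $\EE$ is flat they are also independent, since elements of a flat $A$-module which are independent modulo $\mm$ are independent over $A$ (\cite[Theorem 7.10]{Ma}).
\end{proof}

\begin{Corollary}\label{exact}
The functor $\Gamma(\HH,-)$ is exact on quasi-coherent sheaves.
\end{Corollary}

\begin{proof}
It suffices to split every surjection $\EE\to\OO_{\HH}$. Choose an invariant line $V\subset i^*\EE$ mapping onto $i^*\OO_{\HH}=k$, and lift it to $\VV\subset\EE$. By Nakayama's lemma, $\Gamma(U,q^*\VV)$ is a cyclic $A$-module mapping onto $A$. Thus $\VV\to\OO_{\HH}$ is an isomorphism.
\end{proof}

\begin{Proposition}\label{retract}
There is a morphism $f:\HH\to BG$ with $f\circ i\cong\mathrm{id}$.
\end{Proposition}

\begin{proof}
The sheaf $q_*\OO_U$ is flat, and $i^*q_*\OO_U$ is the regular representation $\OO(G)$. Choose a faithful finite dimensional subrepresentation $V\subset\OO(G)$. By Proposition~\ref{lift} it extends to a vector bundle, that is, $BG\to B\GL(V)$ extends to $\HH$. Consider
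\[
\rho:\ZZ=\HH\times_{B\GL(V)}BG\longrightarrow\HH .
\]
This is a bundle with fiber $Z=\GL(V)/G$. The scheme $Z$ is smooth. It is affine by Serre's criterion, since it is affine over $BG$. So $\rho$ is smooth and affine. The identity coset $z\in Z$ is fixed by $G$ and defines the section $(i,\mathrm{id})$ of $\rho$ over $BG$. It is enough to extend this section to $\HH$.

Let $\mm_z\subset\OO(Z)$ be the ideal of $z$, and choose a subrepresentation $L\subset\mm_z$ mapping isomorphically to $\mm_z/\mm_z^2$. Lift $L$ to a subsheaf of $\rho_*\OO_{\ZZ}$ by Proposition~\ref{lift}, and let $\ZZ'\subset\ZZ$ be its zero locus. Over $U$, this locus is cut out by $\dim Z$ functions which restrict to local coordinates of $Z$ at $z$. Hence $\ZZ'\times_{\HH}U\to U$ is \'etale at $z$. As $A$ is henselian, there is a section $\tau$ through $z$, and $\tau$ is an open and closed immersion.

The two pullbacks of $\tau$ to $P$ are therefore open and closed sections of $\ZZ'\times_{\HH}P\to P$, and they agree on an open and closed subscheme of $P$. This subscheme contains the closed fiber $G$ of $P\to U$, because $G$ fixes $z$. By (A4) it is all of $P$. So $\tau$ descends to the required section.
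\end{proof}

\begin{Proposition}\label{quotient}
Let $W\to\HH$ be the $G$-torsor defined by $f$, so that $\HH=[W/G]$. Then $W$ is an affine scheme and $W_0$ is finite over $B$.
\end{Proposition}

\begin{proof}
For a coherent sheaf $\MM$, the sheaf $f^*i^*\MM$ is a vector bundle. By Corollary~\ref{exact}, the identity of $i^*\MM$ lifts to a map $f^*i^*\MM\to\MM$, which is surjective by Nakayama's lemma. Taking direct sums, we see that $q_*\OO_U$ is a quotient of the pullback of a representation of $G$.

Let $y:S\to\HH$ be a morphism from an affine scheme, and $g$ an automorphism of $y$ with $f(g)=1$. Then $g$ acts trivially on $y^*q_*\OO_U$, hence on $U\times_{\HH}S$. A point of this fppf cover of $S$ includes an isomorphism $\alpha:q(u)\to y$, which $g$ sends to $g\alpha$. So $g=1$. Thus $f$ is representable and $W$ is an algebraic space. Since $W\to\HH$ is affine, Corollary~\ref{exact} and Serre's criterion show that $W$ is affine.

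The closed fiber of $W_0\to\Spec B$ is supported on $W\times_{\HH}BG$, which is a single $G$-fixed $k$-point $w$. By (A3), the connected component $W'$ of $w$ in $W_0$ is local and finite over $B$. The preimage of $W'$ under the action $G\times W'\to W_0$ contains $G\times\{w\}$, so it is all of $G\times W'$ by (A4). Hence $[W'/G]$ is an open substack of $\HH_0$ containing the closed point, and $W'=W_0$.
\end{proof}

\section{Coarse moduli space (general case)}

Call an affine scheme $T_0$ \'etale over $X_0$ a {\it chart} if it is defined over a finite extension $k'$ of $k$ and $\XX_T\cong[W/G]$, where $G$ is linearly reductive over $k'$ and $W_0=W\times_{\XX}\XX_0$ is a finite $T_0$-scheme. Then $W$ is affine, being a thickening of $W_0$.

\begin{Lemma}\label{open}
A finite type point $p$ is GIT-like p-stable if and only if $\pi_0(p)$ lies in the image of a chart.
\end{Lemma}

\begin{proof}
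Suppose that $p$ is GIT-like p-stable. By a limit argument, the morphism $f$ of Proposition~\ref{retract} is defined on some $\XX_T$. By Proposition~\ref{quotient}, the corresponding $W_0$ is finite over $T_0$ once $T_0$ is small enough.

Conversely, suppose that $p$ lifts to a geometric point $w$ of $W$ for some chart. The morphism $\XX_0\times_{X_0}T_0\to\XX_0$ preserves stabilizers, so the stabilizer of $p$ is $G_w$. The orbit $G/G_w$ is supported in a fiber of $W_0\to T_0$, so it is finite. Hence $BG_w\to BG$ is affine, and $G_w$ is linearly reductive. Condition (b) holds by Lemma~\ref{spread}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\XX^{\gs}$ be the open substack lying over the union of the images of the charts. By Lemma~\ref{open} it has the required finite type points. We may now assume that $\XX=\XX^{\gs}$, so that the charts cover $X_0$.

(Step 1) {\it Local construction.}
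For a chart write $W=\Spec R$ and $W_0=\Spec R/J$, and put $T=\Spec R^G$. By linear reductivity, $R^G\to(R/J)^G=\OO(T_0)$ is surjective, so $T$ is a thickening of $T_0$. The ideal $J$ is nilpotent and each $J^n/J^{n+1}$ is finite over $\OO(T_0)$. Hence $R$ is finite over $R^G$. By the Artin--Tate lemma, $T$ is of finite type over $k$.

(Step 2) {\it Gluing.}
For any scheme $T'_0$ \'etale over $X_0$, let $T'$ be the topological space $|T'_0|=|\XX_{T'}|$ with the direct image of $\OO_{\XX_{T'}}$ as its sheaf of rings. This is functorial in $T'_0$, and agrees with Step 1 on charts. Suppose we are given an $X_0$-morphism $T'_0\to T_0$ to a disjoint union of charts, and let $T''\to T$ be its \'etale lift. Uniqueness of \'etale lifts gives $\XX_{T'}=\XX_T\times_TT''$, and flat base change for $\XX_T\to T$ then gives $T'=T''$. So $T'$ is a scheme, $T'\to T$ is the \'etale lift of $T'_0\to T_0$, and
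\[
\XX_{T'}=\XX_T\times_TT'. \tag{$*$}
\]
In particular, the construction respects fiber products over $T_0$.

Take for $T_0$ a disjoint union of charts covering $X_0$, and put $E_0=T_0\times_{X_0}T_0$. We obtain an \'etale groupoid $E\rightrightarrows T$. The morphism $E\to T\times T$ restricts to a monomorphism over $T_0\times T_0$, so it is a monomorphism (\cite[IV, 17.2.6]{EGA}). The algebraic space $X=T/E$ is locally of finite type and is a thickening of $X_0$. Since $\XX_E=\XX_T\times_{\XX}\XX_T$, formula $(*)$ for the two projections shows that $\XX_T\to T$ descends to a morphism $\pi:\XX\to X$ with $\XX\times_XT=\XX_T$. This proves (iii) and $\pi_*\OO_{\XX}=\OO_X$. As $\pi$ extends $\pi_0$, it is a universal homeomorphism of finite type, and is bijective on isomorphism classes of geometric points. This proves (ii).

(Step 3) {\it Universality.}
Let $X'\to X$ be flat, and let $\pi':\XX'\to X'$ and $\pi'_0:\XX'_0\to X'_0$ be the base changes of $\pi$ and $\pi_0$. Then $\pi'_0$ is a coarse moduli map, and $\pi'_*\OO_{\XX'}=\OO_{X'}$. Let $g:\XX'\to Y$ be a morphism to an algebraic space. We must show that $g=h\pi'$ for a unique $h:X'\to Y$.

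The restriction of $g$ to $\XX'_0$ is $h_0\pi'_0$ for a unique $h_0$, and any solution $h$ extends $h_0$. The problem is \'etale local on $X'$. So we may assume that $h_0$ lifts to $\tilde h_0:X'_0\to\tilde Y$, where $\tilde Y$ is an affine scheme \'etale over $Y$. By \'etaleness, $g$ lifts uniquely to a morphism $\tilde g:\XX'\to\tilde Y$ extending $\tilde h_0\pi'_0$, and every extension of $h_0$ lifts uniquely to an extension of $\tilde h_0$. Hence the solutions of $g=h\pi'$ correspond bijectively to those of $\tilde g=\tilde h\pi'$. The latter equation has exactly one solution, because $\tilde Y$ is affine and $\Gamma(\XX',\OO)=\Gamma(X',\OO)$. This proves (i).
\end{proof}

\section*{Appendix}

{\it Limit argument}.
Let $\mathcal{S}=\varprojlim\mathcal{S}_\lambda$ be a filtered limit of quasi-compact and quasi-separated algebraic $k$-stacks with affine transition maps. A morphism from $\mathcal{S}$ to a stack of finite presentation over $k$ factors through some $\mathcal{S}_\lambda$. If a morphism of finitely presented $\mathcal{S}_\lambda$-stacks becomes an isomorphism, or representable, affine, finite or smooth, over $\mathcal{S}$, then it does so over some $\mathcal{S}_\mu$ (\cite[IV, \S8]{EGA}, \cite[Appendix B]{Ry2}). It follows that the same holds for the property that a finitely presented closed subspace of a finitely presented group space is a subgroup. For morphisms of schemes it also holds for geometric connectedness of the fibers (\cite[IV, 8.3.4, 9.7.7]{EGA}).

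\vspace{2mm}

{\it Rigidification}.
Let $\XX$ be locally of finite type over $k$, and let $\FF\subset I\XX$ be a closed subgroup flat over $\XX$. By \cite[Theorem A.1]{AOV} there are an algebraic stack $\YY$, locally of finite type over $k$, and an fppf gerbe $\XX\to\YY$ such that $I\XX\to I\YY\times_{\YY}\XX$ is surjective with kernel $\FF$. Thus $\XX\to\YY$ is fppf locally the classifying stack of a pullback of $\FF$, and its diagonal is a torsor under a pullback of $\FF$. In particular it is a universal homeomorphism of finite type, it is bijective on isomorphism classes of geometric points, and morphisms from $\XX$ to algebraic spaces factor uniquely through it. These properties persist after any base change on $\YY$.

\begin{thebibliography}{99}

\bibitem{AOV} D. Abramovich, M. Olsson and A. Vistoli, Tame stacks in positive characteristic, Ann. Inst. Fourier 58 (2008), 1057--1091.

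\bibitem{AHR1} J. Alper, J. Hall and D. Rydh, A Luna \'etale slice theorem for algebraic stacks, Ann. of Math. 191 (2020), 675--738.

\bibitem{AHR2} J. Alper, J. Hall and D. Rydh, The \'etale local structure of algebraic stacks, arXiv:1912.06162.

\bibitem{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, Brauer groups and quotient stacks, Amer. J. Math. 123 (2001), 761--777.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, Publ. Math. IH\'ES 20, 24, 28, 32 (1964--1967).

\bibitem{Iw} I. Iwanari, Stable points on algebraic stacks, Adv. Math. 223 (2010), 257--299; numbering as in arXiv:1007.0299.

\bibitem{KM} S. Keel and S. Mori, Quotients by groupoids, Ann. of Math. 145 (1997), 193--213.

\bibitem{La} T. Y. Lam, A first course in noncommutative rings, 2nd ed., Springer, 2001.

\bibitem{LM} G. Laumon and L. Moret-Bailly, Champs alg\'ebriques, Springer, 2000.

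\bibitem{Lu} D. Luna, Slices \'etales, Bull. Soc. Math. France, M\'emoire 33 (1973), 81--105.

\bibitem{Ma} H. Matsumura, Commutative ring theory, Cambridge University Press, 1986.

\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, Invent. Math. 13 (1971), 1--89.

\bibitem{Ry1} D. Rydh, Existence and properties of geometric quotients, J. Algebraic Geom. 22 (2013), 629--669.

\bibitem{Ry2} D. Rydh, Noetherian approximation of algebraic spaces and stacks, J. Algebra 422 (2015), 105--147.

\bibitem{Se} J.-P. Serre, Linear representations of finite groups, Springer, 1977.

\bibitem{SP} The Stacks Project Authors, The Stacks Project, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
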